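\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\title{A short proof of Vandehey's normality theorem for continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\begin{abstract}
Vandehey gave conditions under which the continued fraction expansions of a sequence of rationals, written one after another, form a continued fraction normal number. We give a short proof of his theorem. It uses two elementary inequalities for denominators and the fact that almost every real number is normal, with no rate of convergence. The same argument, with no sieve, covers his construction from the quotients of primes
\[
\frac23,\ \frac25,\ \frac35,\ \frac27,\ \frac37,\ \frac57,\ \dots.
\]
\end{abstract}

\maketitle

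\section{Introduction}

Normality in base $10$ asks that each string of $k$ digits occur in a decimal expansion with limiting frequency $10^{-k}$. The best known examples come from concatenation: Champernowne \cite{Ch} used all the positive integers, and Copeland and Erd\H{o}s \cite{CE} used the primes. Behind the second example is a count. Only $O(m^{1-\delta})$ integers up to $m$ have digit frequencies that are wrong by a fixed amount, and that is too few to affect a sequence as dense as the primes.

We are concerned with the analogue for continued fractions. Write
\[
x=\langle a_1,a_2,\dots\rangle=\cfrac{1}{a_1+\cfrac{1}{a_2+\dotsb}}
\]
for the expansion of $x\in(0,1)$. A \emph{string} is a finite, nonempty sequence of positive integers. The cylinder $C_s$ of a string $s$ consists of the numbers whose expansion begins with $s$, and $A_s(N;x)$ counts the occurrences of $s$ in the expansion of $x$ that start at one of $a_1,\dots,a_N$. An irrational $x$ is \emph{CF-normal} if, for every string $s$,
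\[
\lim_{N\to\infty}\frac{A_s(N;x)}{N}=\mu(C_s),
\qquad\text{where}\quad
\mu(E)=\frac1{\log 2}\int_E\frac{dt}{1+t}.
\]

Adler, Keane, and Smorodinsky \cite{AKS} found the counterpart of Champernowne's number by concatenating the expansions of all fractions in $(0,1)$, reduced or not. Vandehey \cite{V} showed that much thinner sequences will do. To state his theorem, let
\[
r_1,r_2,r_3,\ldots=\frac12,\ \frac13,\ \frac23,\ \frac14,\ \frac34,\ \dots
\]
list the reduced fractions in $(0,1)$ by denominator and then by numerator. For each rational $r$, fix one of its two finite expansions, and let $L(r)$ be its length. The longer expansion is used in \cite{V}, but any choice is allowed here.

\begin{thm}[Vandehey]\label{thm:main}
Suppose that $f:\mathbb N\to\mathbb N$ has the following properties.
\begin{enumerate}
\item[(i)] $M\max_{j\le M}L(r_{f(j)})=O\bigl(\sum_{j\le M}L(r_{f(j)})\bigr)$.
\item[(ii)] Whenever $S\subset\mathbb N$ has $O(y/\log y)$ elements up to $y$, the set $f^{-1}(S)$ has asymptotic density $0$.
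\end{enumerate}
Then concatenating the expansions of $r_{f(1)},r_{f(2)},\dots$ gives a CF-normal number.
\end{thm}

Theorem 1.1 of \cite{V} also assumes that $M=o\bigl(\sum_{j\le M}L(r_{f(j)})\bigr)$, which we shall not need. Our argument gives the other constructions of that paper as well.

\begin{thm}\label{thm:dense}
Let $R$ be a subsequence of $(r_i)$, and let $R(m)$ be the set of its terms with denominator at most $m$. If $|R(m)|=m^{2-o(1)}$, then concatenating the expansions of the terms of $R$ gives a CF-normal number.
\end{thm}

\begin{cor}[{\cite[Corollaries 1.2 and 1.3, Theorem 1.4]{V}}]\label{cor:examples}
The conclusion of Theorem \ref{thm:dense} holds if $m^2/\log m=o(|R(m)|)$. It also holds if $R$ consists of all the $r_i$ with squarefree numerator and denominator, or with prime numerator, or with prime denominator, or with both prime.
\end{cor}

The difficulty in these results lies in counting the rationals whose digits have the wrong frequencies. Vandehey bounds the number with denominator at most $m$ by $O(m^2/\log m)$. Since the ergodic theorem supplies no rate, he starts from Philipp's quantitative mixing estimate \cite{Ph}. He derives variance bounds for string counts and for logarithms of denominators, and transfers them to the rationals by an asymptotic count of fractions in cylinders. For the primes he adds Brun's sieve.

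Sharper estimates are known. For real numbers, mixing gives the large deviation bounds of Kifer, Peres, and Weiss \cite{KPW} and of Scheerer \cite{Sch}. Jackson, Mance, and Vandehey \cite[Theorem 1.4]{JMV} used Scheerer's bound to show that only $O(d^{1-\eta/\log\log d})$ fractions with a given denominator $d$ are exceptional. David, Kim, Mor, and Shapira \cite[Theorem 1.2]{DKMS} saved a full power of $d$, using entropy and non-escape of mass on the space of lattices. For rationals of bounded denominator, see also the transfer operator analysis of Baladi and Vall\'ee \cite{BV} and the deviation estimate of Iommi, Riquelme, and Velozo \cite[Theorem 1.7]{IRV}.

Our count, Proposition \ref{prop:count}, saves a power of $m$. It could be deduced from \cite{DKMS}, so the contribution here is its proof, which uses none of the estimates above and shows that the ergodic theorem is enough after all. We give each string a submultiplicative weight. The total weight of all strings is then finite as soon as the strings of \emph{one} length have total weight less than $1$, and finding one such length requires no rate of convergence.

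The method does not reach Vandehey's question about fractions whose numerator and denominator are squares, since there $|R(m)|$ is only of order $m$.

The symbols $O$, $o$, $\ll$, and $\sim$ have their usual meanings. Implied constants may depend on the string $s$, the tolerance $\epsilon$, and the sequence being concatenated.

\section{Metrical preliminaries}\label{sec:metric}

We need three textbook facts; see \cite[Chapter 3]{EW}. For a string $w=[a_1,\dots,a_n]$, let $L(w)=n$, and let $q(w)$ be the denominator of $\langle a_1,\dots,a_n\rangle$ in lowest terms. Thus $q(w)=q_n$, where $q_{-1}=0$, $q_0=1$, and $q_i=a_iq_{i-1}+q_{i-2}$. Equivalently, $q(w)$ is the upper left entry of
\[
\begin{pmatrix}a_1&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}a_n&1\\1&0\end{pmatrix}.
\]

First, these matrices have nonnegative entries, so the concatenation $uv$ of two strings satisfies
\begin{equation}\label{eq:super}
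q(uv)\ge q(u)q(v).
\end{equation}

Second, $C_w$ is an interval of Lebesgue measure $\lambda(C_w)=1/\bigl(q_n(q_n+q_{n-1})\bigr)$, so
\begin{equation}\label{eq:cyl}
q(w)^{-2}\le 2\lambda(C_w).
\end{equation}

Third, \emph{Lebesgue almost every $x\in(0,1)$ is CF-normal}. Indeed, the Gauss map $x\mapsto 1/x \bmod 1$ shifts the digits, preserves $\mu$, and is ergodic. One applies Birkhoff's theorem to each of the countably many cylinders and notes that $\mu$ and $\lambda$ have the same null sets.

\section{Counting failures of $(\epsilon,s)$-normality}

Fix a string $s$ of length $k$. Let $A_s(w)$ be the number of occurrences of $s$ inside the string $w$, and put
\[
D(w)=\bigl|A_s(w)-\mu(C_s)L(w)\bigr|+k.
\]
Then
\begin{equation}\label{eq:D}
D(uv)\le D(u)+D(v)\qquad\text{and}\qquad D(w)\le(k+1)L(w).
\end{equation}
The first inequality holds because fewer than $k$ occurrences of $s$ in $uv$ meet both $u$ and $v$; this is the reason for adding $k$ in the definition. The second holds because $A_s(w)$ and $\mu(C_s)L(w)$ both lie in $[0,L(w)]$.

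For irrational $x$, let $x|_N$ be the string of its first $N$ digits. Since $A_s(N;x)$ and $A_s(x|_N)$ differ by less than $k$,
\begin{equation}\label{eq:normal}
x\text{ is CF-normal}\iff D(x|_N)=o(N)\text{ for every }s.
\end{equation}

Given $\epsilon>0$, call $w$ \emph{$(\epsilon,s)$-normal} if $D(w)<\epsilon L(w)$, and \emph{bad} otherwise. In contrast to \cite{V}, we impose no relation between the length of $w$ and its denominator.

\begin{prop}\label{prop:count}
For each $\epsilon$ and $s$ there is a $\sigma\in(1,2)$ such that only $O(m^\sigma)$ bad strings $w$ have $q(w)\le m$.
\end{prop}

\begin{proof}
For an integer $n\ge1$ and a real $\sigma\in[3/2,2]$, both to be chosen, define
\[
F(w)=q(w)^{-\sigma}\exp\left(\frac{D(w)-\epsilon L(w)}{\epsilon n}\right),
\qquad
Z_j=\sum_{L(w)=j}F(w).
\]
A bad string with $q(w)\le m$ has $F(w)\ge m^{-\sigma}$. So it suffices to find $n$ and $\sigma<2$ for which $\sum_{j\ge1}Z_j$ is finite.

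By \eqref{eq:super} and \eqref{eq:D} we have $F(uv)\le F(u)F(v)$, and hence $Z_{i+j}\le Z_iZ_j$. Also $Z_1\le e^{(k+1)/\epsilon}\sum_{a\ge1}a^{-3/2}<\infty$, so every $Z_j$ is finite, and
\[
\sum_{j\ge1}Z_j\le(Z_1+\dots+Z_n)(1+Z_n+Z_n^2+\cdots).
\]
It remains to arrange that $Z_n<1$.

Take $\sigma=2$ for the moment. The cylinders of the strings of length $n$ partition the irrationals in $(0,1)$, so \eqref{eq:cyl} gives
\[
Z_n=\frac1e\sum_{L(w)=n}q(w)^{-2}\exp\left(\frac{D(w)}{\epsilon n}\right)
\le\frac2e\int_0^1\exp\left(\frac{D(x|_n)}{\epsilon n}\right)dx.
\]
The integrand is at most $e^{(k+1)/\epsilon}$ by \eqref{eq:D}. As $n\to\infty$, it tends to $1$ at every CF-normal $x$ by \eqref{eq:normal}, and thus almost everywhere. By bounded convergence, the right side tends to $2/e<1$. Fix an $n$ for which it is less than $1$.

With this $n$ fixed, the series $Z_n$ is continuous in $\sigma\in[3/2,2]$, since it is dominated term by term by the convergent series at $\sigma=3/2$. Hence $Z_n<1$ for some $\sigma<2$ as well.
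\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We pass from strings to their concatenation by the usual argument of Copeland and Erd\H{o}s; compare \cite[Section 4]{V}. Given strings $w_1,w_2,\dots$, write
\[
\Lambda_M=\sum_{j\le M}L(w_j),\qquad
\ell_M=\max_{j\le M}L(w_j),\qquad
B_M=\#\{j\le M: w_j\text{ is bad}\}.
\]

\begin{lem}\label{lem:concat}
If $(B_M+1)\ell_M=o(\Lambda_M)$ for every $\epsilon$ and $s$, then the number $x$ with expansion $w_1w_2w_3\cdots$ is CF-normal.
\end{lem}

\begin{proof}
Given $N$, choose $M$ with $\Lambda_{M-1}<N\le\Lambda_M$. As $N\to\infty$ we have $M\to\infty$, and $N\sim\Lambda_M$ because $\Lambda_M-N<\ell_M=o(\Lambda_M)$. Write $x|_N=w_1\cdots w_{M-1}v$, where $v$ is a prefix of $w_M$. All but at most $B_M+1$ of these factors are $(\epsilon,s)$-normal, and each has length at most $\ell_M$. So \eqref{eq:D} gives
\[
D(x|_N)\le\epsilon N+(k+1)(B_M+1)\ell_M=\epsilon N+o(N).
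\]
Since $\epsilon$ and $s$ are arbitrary, \eqref{eq:normal} applies.
\end{proof}

To prove the theorem, let $w_j$ be the expansion of $r_{f(j)}$. Fix $\epsilon$ and $s$, and let $S$ be the set of $i$ for which the expansion of $r_i$ is bad.

At most $m^2\sum_{d\ge2}d^{-2}<2m^2/3$ pairs in $\{1,\dots,m\}^2$ fail to be coprime, so for $m\ge2$ there are $\gg m^2$ reduced fractions in $(0,1)$ with denominator at most $m$. The $r_i$ with $i\le y$ therefore have denominators $O(\sqrt y)$. By Proposition \ref{prop:count},
\[
\#\{i\in S:i\le y\}\ll y^{\sigma/2}\ll\frac{y}{\log y}.
\]
Hypothesis (ii) now says that $B_M=o(M)$, and hypothesis (i) says that $M\ell_M=O(\Lambda_M)$. Hence $(B_M+1)\ell_M=o(\Lambda_M)$, and the theorem follows from Lemma \ref{lem:concat}. \qed

\section{Proof of Theorem \ref{thm:dense}}

Let $w_j$ be the expansion of the $j$th term of $R$, and fix $\epsilon$ and $s$. Put $m=q(w_M)$, which tends to infinity with $M$. The strings $w_1,\dots,w_M$ are distinct and have denominators at most $m$, so $B_M\ll m^\sigma$ by Proposition \ref{prop:count}. The recurrence in Section \ref{sec:metric} gives $q_i\ge2q_{i-2}$, so $\ell_M\ll\log m$. Thus
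\[
(B_M+1)\ell_M\ll m^\sigma\log m,
\qquad\text{while}\qquad
\Lambda_M\ge M\ge|R(m-1)|=m^{2-o(1)}.
\]
Since $\sigma<2$, Lemma \ref{lem:concat} applies. \qed

\section{Proof of Corollary \ref{cor:examples}}

Always $|R(m)|\le m^2$, so the first assertion is a special case of Theorem \ref{thm:dense}. In each of the other cases, $R(m)$ contains $p/p'$ for all primes $p<p'\le m$. Chebyshev's bound $\pi(m)\gg m/\log m$ for the number of primes up to $m$ gives
\[
|R(m)|\ge\binom{\pi(m)}{2}\gg\frac{m^2}{(\log m)^2}\qquad(m\ge3),
\]
and Theorem \ref{thm:dense} applies again. \qed

\section{Acknowledgments}

The plan of counting bad strings and then concatenating is that of \cite{CE}, \cite{AKS}, and \cite{V}. The devices combined in Proposition \ref{prop:count} are classical. The exponential weight is Chernoff's, and the factor $q(w)^{-\sigma}$ is Rankin's trick. Obtaining exponential decay from a single term of a submultiplicative sequence is familiar from Le Page's work on products of random matrices; see \cite[Part A, Chapter V]{BL}.

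\end{document}
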